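\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dS}{\,\mathrm{d}S}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\hex}{h_{\mathrm{ex}}}
\newcommand{\Aex}{A_{\mathrm{ex}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\journal{}

\begin{document}

\begin{frontmatter}

\title{Boundedness of the vortex density in the three-dimensional mean-field
models of superconductivity and Bose--Einstein condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a three-dimensional superconductor or rotating condensate contains many
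vortex lines, their distribution is described by the minimizer of a convex
functional with linear growth in the vorticity. The vorticity is therefore
a~priori only a measure, which might concentrate on curves or surfaces. We prove
that it is a bounded function, up to the boundary, in every smooth domain and for
every bounded applied field, without symmetry or smallness assumptions. The bound
is sharp to leading order. In a mean convex superconductor the vortex density
never exceeds the maximum of the magnetic field, and in a condensate with a
log-concave profile it never exceeds the value for rigid rotation. We deduce that
the vortex region is a disjoint union of $C^{2,\alpha}$ curves on which line
tension and Lorentz force balance. The proof treats the vorticity as the stress
of a limiting strain model. It combines the weighted gradient estimate and the
stress-dependent cut-off of that theory into a maximum principle along vortex
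lines.
\end{abstract}

\begin{keyword}
Ginzburg--Landau theory \sep vortex density \sep Bose--Einstein condensate \sep
linear growth \sep limiting strain \sep regularity
\MSC 35Q56 \sep 35B65 \sep 49N60 \sep 82D55
\end{keyword}

\end{frontmatter}

\section{Introduction}

We study a system that governs the distribution of vortex lines in
superconductors and in rotating condensates. Let $\Omega\subset\R^3$ be a bounded
open set with $C^\infty$ boundary. We write $n$ for its outer unit normal and $H$
for the sum of the principal curvatures of $\partial\Omega$, which is positive
for a ball. The data are a weight $\rho:\Omega\to(0,\infty)$ and a vector
potential $A:\Omega\to\R^3$. The unknowns are vector fields $v$ and $\tau$ such
that
\begin{subequations}\label{model}
\begin{alignat}{2}
\omega&=\curl v &&\quad\text{in }\Omega,\\
\curl(\rho\tau)&=2\rho\,(A-v) &&\quad\text{in }\Omega,\label{balance}\\
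|\tau|\le 1,\quad \tau\cdot\omega&=|\omega| &&\quad\text{in }\Omega,\label{law}\\
\rho\tau\times n&=0 &&\quad\text{on }\partial\Omega.\label{bc}
\end{alignat}
\end{subequations}
Here $\omega$ is the vorticity, or vortex density, and $\tau$ is the direction
of the vortex lines. We call $j:=v-A$ the current. The field $h:=\curl A$ is the
magnetic field in a superconductor and twice the angular velocity in a
condensate. Equations \eqref{balance} and \eqref{bc} are understood as
\begin{equation}\label{weak}
\int_\Omega\rho\,\tau\cdot\curl\xi\dx=-2\int_\Omega\rho\, j\cdot\xi\dx
\qquad\forall\,\xi\in C_c^\infty(\R^3;\R^3).
\end{equation}
The system is the optimality condition for
\begin{equation}\label{J}
J(v):=\frac12\int_\Omega\rho\,|v-A|^2\dx+\frac12\int_\Omega\rho\,\mathrm{d}|\curl v|,
\end{equation}
where $v\in L^2(\Omega,\rho\dx)$, and $J(v)=\infty$ unless $\curl v$ is a Radon
measure in $\Omega$. We always assume that $A,h\in L^2(\Omega)$, and that
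$\rho\in C^\infty(\overline\Omega)$ satisfies one of the following conditions:
\begin{align}
&\rho>0\ \text{ on }\overline\Omega;\tag{A1}\label{A1}\\
&\rho>0\ \text{ in }\Omega,\qquad \rho=0\ \text{ and }\ \nabla\rho\neq0\
\text{ on }\partial\Omega.\tag{A2}\label{A2}
\end{align}
Being lower semicontinuous and strictly convex, $J$ has a unique minimizer.

Condition \eqref{A2} describes the Thomas--Fermi profile of a trapped
condensate. In a superconductor $\rho\equiv1$, but $A$ is itself unknown. Given
an applied field $\hex=\curl\Aex$ with $\Aex\in H^1_{\rm loc}(\R^3)$, the pair
$(v,A)$ minimizes
\begin{equation}\label{F}
\mathcal F(v,A):=\frac12\int_\Omega|v-A|^2\dx+\frac12|\curl v|(\Omega)
+\frac12\int_{\R^3}|\curl A-\hex|^2\dx
\end{equation}
among $v\in L^2(\Omega)$ and $A\in\Aex+\dot H^1(\R^3)$.

Both functionals were derived by Baldo, Jerrard, Orlandi and Soner
\cite{BJOS1,BJOS2}. They control only the total mass of $\omega$. In two
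dimensions they reduce to obstacle problems, and this shows that $\omega$ is a
bounded function. In three dimensions there is no such reduction. The question
that we answer is whether $\omega$ is nevertheless a function, and whether it is
bounded.

\subsection{Statement of the main results}

We put $\ell:=\log\rho$. For a unit vector $e$ and a function $f$ we write
$\Delta_e^\perp f:=\Delta f-\nabla^2f\,e\cdot e$ for the Laplacian in the plane
orthogonal to $e$. The norm of $L^p(\Omega)$ is denoted by $\|\cdot\|_p$.

We begin with the estimate on which everything else rests.

\begin{theorem}\label{T1}
Assume \eqref{A1}, and let $h\in L^p(\Omega)$ with $2\le p\le\infty$. Let
$\phi\in C^2(\overline\Omega)$ satisfy
\begin{equation}\label{adm}
\partial_n\phi\le H\qquad\text{on }\partial\Omega,
\end{equation}
and define $\mathrm{d}\mu:=\rho\,\mathrm{e}^{-2\phi}\dx$ and
\begin{equation}\label{Lambda}
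\Lambda:=\frac14|\nabla\phi|^2+\max_{|e|=1}\Big\{\Delta_e^\perp\ell
-(e\cdot\nabla\ell)(e\cdot\nabla\phi)-\nabla^2\phi\,e\cdot e\Big\}.
\end{equation}
Then the minimizer $v$ of $J$ has $\omega=\curl v\in L^p(\Omega)$, and
\begin{equation}\label{main}
\big\|\mathrm{e}^{\phi}\omega\big\|_{L^p(\mu)}
\le\big\|\mathrm{e}^{\phi}\big(|h|+\tfrac12\Lambda\big)_+\big\|_{L^p(\mu)}.
\end{equation}
Moreover, there is a field $\tau$ for which \eqref{weak} holds and \eqref{law}
holds a.e.
\end{theorem}

Functions satisfying \eqref{adm} exist on every smooth domain; see
Section~\ref{s:weight}.

The method comes from the work of Bul\'{\i}\v{c}ek, Patel, \c{S}eng\"ul and
S\"uli on strain-limiting viscoelasticity \cite{BPSS}, which builds on
\cite{BBMS}; see also \cite{BBG}. There a stress $T$ has a controlled divergence
but is bounded only in $L^1$, while $G(T)$ is bounded for a radial monotone map
$G$. Those authors add a small multiple of $T$ to $G(T)$ and estimate the
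weighted quantity $\nabla G(T):\nabla T$. They then multiply test functions by a
cut-off $g(|T|)$. The radial structure lets them express the resulting
commutator through $\diver G(T)$, and concentration of $T$ is thereby excluded.

In \eqref{model} the divergence-free field $\omega$ plays the role of $T$, and
$\tau=\omega/|\omega|$ that of $G(T)$. We perform the two steps at once, with a
cut-off that \emph{increases} with $|\omega|$. The commutator then has a sign,
and the outcome is a pointwise bound. The weight $\mathrm{e}^\phi$ carries this
bound up to the boundary. The underlying Bochner-type computation for radial
nonlinearities of differential forms goes back to Uhlenbeck \cite{Uh}; see
\cite{Ha} for boundary conditions. Those results require growth of order $p>1$.

For superconductors we obtain the following.

\begin{theorem}\label{T2}
Let $\lambda:=\|\hex\|_\infty<\infty$ and let $(v,A)$ minimize $\mathcal F$. Then
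$\omega,h\in L^\infty(\Omega)$ and $j\in W^{1,q}(\Omega)$ for every $q<\infty$.
Furthermore:
\begin{enumerate}
\item[\rm(i)] There is a constant $C=C(\Omega)$ such that
\begin{equation}\label{GLbound}
\|\omega\|_\infty\le\lambda+C\sqrt{1+\lambda}.
\end{equation}
\item[\rm(ii)] If $H\ge0$, then $\|\omega\|_p\le\|h\|_p$ for all
$2\le p\le\infty$.
\item[\rm(iii)] For concentric balls $B_{r/2}\subset B_r\Subset\Omega$ and an
absolute constant $C$,
\[
\|\omega\|_{L^\infty(B_{r/2})}\le\|h\|_{L^\infty(B_r)}+Cr^{-2}.
\]
\item[\rm(iv)] If $\hex=\lambda e$ for a fixed unit vector $e$, then
$\|\omega\|_\infty\ge\lambda-C(\Omega)\sqrt{1+\lambda}$, and
$\omega/\lambda\to e$ strongly in $L^q(\Omega)$, $q<\infty$, as
$\lambda\to\infty$.
\end{enumerate}
\end{theorem}

The planar counterpart of this theorem is due to Sandier and Serfaty \cite{SS}.
For a constant applied field they found that $\omega$ equals $h$ on the
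coincidence set of an obstacle problem and vanishes elsewhere. In particular,
continuity of $\omega$ is not to be expected.

In three dimensions, the minimizer is characterized in \cite{BJOS2} by a dual
problem with a nonlocal constraint. This identifies the critical field, but the
vorticity remains a measure. The finer results known to us use a reduction to
scalar problems. Under axial symmetry one obtains a weighted total variation
problem in a half-plane, studied by Athavale, Jerrard, Novaga and Orlandi
\cite{AJNO}. For highly anisotropic superconductors only one component of the
curl is penalized, and Contreras and Peng \cite{CP} use planar obstacle problems
slice by slice. The regularity theory of total variation denoising
\cite{CCN,CL} concerns gradients, not curls. The bounded vorticity of \cite{RSS}
is a different statement: it bounds the total length of the vortex lines near the
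first critical field. To the best of our knowledge, even the absolute continuity
of $\omega$ was not known for \eqref{J} or \eqref{F} in a general domain.

The next result covers condensates, for which the weight degenerates at the
boundary.

\begin{theorem}\label{T3}
Assume \eqref{A2}, let $h\in L^\infty(\Omega)$ and let $v$ minimize $J$. Then
$\omega\in L^\infty(\Omega)$, and \eqref{weak} and \eqref{law} hold for some
$\tau$. Furthermore:
\begin{enumerate}
\item[\rm(i)] $\|\omega\|_\infty\le\|h\|_\infty+C(\Omega,\rho)\sqrt{1+\|h\|_\infty}$.
\item[\rm(ii)] If $\Delta_e^\perp\ell\le-2c$ in $\Omega$ for some $c\ge0$ and all
unit vectors $e$, then
\[
\|\omega\|_\infty\le(\|h\|_\infty-c)_+.
\]
In particular, $\|\omega\|_\infty\le\|h\|_\infty$ when $\rho$ is log-concave.
\item[\rm(iii)] If $h=\lambda e$ for a fixed unit vector $e$ and
$\lambda\to\infty$, then $\omega/\lambda\to e$ strongly in $L^q(\Omega)$,
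$q<\infty$, and
\begin{equation}\label{SR}
\omega-\lambda e\to\tfrac12\big(\Delta\ell\;e-\nabla^2\ell\,e\big)
\qquad\text{in }\mathcal D'(\Omega).
\end{equation}
\end{enumerate}
\end{theorem}

In the plane, the correction \eqref{SR} to rigid rotation was predicted by Sheehy
and Radzihovsky \cite{SR} and proved by Correggi and Rougerie \cite{CR}.

\begin{remark}\rm
For a harmonic trap, $\rho=m-a_1x_1^2-a_2x_2^2-a_3x_3^2$ with $m>0$ and
$0<a_1\le a_2\le a_3$. Then
$\nabla^2\ell\le-\frac2m\operatorname{diag}(a_1,a_2,a_3)$. For $h=\lambda e$,
part (ii) therefore gives
\[
|\omega|\le\Big(\lambda-\frac{a_1+a_2}{m}\Big)_+\qquad\text{a.e. in }\Omega.
\]
If $e=e_3$, the third component of the limit in \eqref{SR} equals $-(a_1+a_2)/m$
at the origin. Hence $\|\omega\|_\infty-\lambda\to-(a_1+a_2)/m$, and the constant
cannot be improved.
\end{remark}

Finally, the bound on $\omega$ makes the current regular enough for individual
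vortex lines to be identified.

\begin{theorem}\label{T4}
In the setting of Theorem~\ref{T2} (with $\rho\equiv1$) or of Theorem~\ref{T3},
let $S:=\Omega\cap\supp\omega$. Then $S$ is a disjoint union of curves, each of
which is a maximal unit-speed solution in $\Omega$ of
\begin{equation}\label{ode}
\big(\rho(\gamma)\gamma'\big)'=\nabla\rho(\gamma)+2\rho(\gamma)\,\gamma'\times j(\gamma).
\end{equation}
These curves are locally $C^{2,\alpha}$ for every $\alpha<1$ and can end only on
$\partial\Omega$. Their unit tangent is continuous on $S$ and equals $\tau$ a.e.\
on $S$. In the setting of Theorem~\ref{T2}, a curve that reaches $\partial\Omega$
meets it at a right angle.
\end{theorem}

We do not address the regularity of the free boundary $\Omega\cap\partial S$, nor
whether $j$ is Lipschitz continuous.

\subsection{Relevance to the modelling of superconductors and condensates}

The Ginzburg--Landau energy of an order parameter $u:\Omega\to\mathbb C$ and a
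potential $A$, in the applied field $|\log\varepsilon|\,\hex$, is
\[
\frac12\int_\Omega|(\nabla-\mathrm{i}A)u|^2+\frac{(1-|u|^2)^2}{2\varepsilon^2}\dx
+\frac12\int_{\R^3}\big|\curl A-|\log\varepsilon|\,\hex\big|^2\dx.
\]
This is the scale of applied fields at which vortex lines first appear. By
\cite{BJOS1}, the energy divided by $|\log\varepsilon|^2$ $\Gamma$-converges to
$\mathcal F$ as $\varepsilon\to0$. The field $v$ is the limit of
$\operatorname{Im}(\bar u\nabla u)/|\log\varepsilon|$. Thus
$|\omega|\,|\log\varepsilon|/2\pi$ represents the length of vortex lines per unit
volume. A formal mean-field theory had been proposed by Chapman \cite{Ch}. In
\cite{BJOS2}, the Gross--Pitaevskii energy of a trapped rotating gas is shown to
lead in the same way to $J$, up to an additive constant.

A singular part of $\omega$ would mean that a positive fraction of the vortex
lines collapses onto a set of zero volume. Our theorems exclude this. They also
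show that the vortex region has volume at least
$\|\omega\|_1/\|\omega\|_\infty$ whenever $\omega\ne0$.

A formal computation, which is not used in the proofs, explains the mechanism.
Let $\rho\equiv1$, and suppose that $\omega$ is smooth and nonzero. Write
$\partial_\tau:=\tau\cdot\nabla$. From $\diver\omega=0$ we get
$\diver\tau=-\partial_\tau\log|\omega|$. Taking the curl of \eqref{balance} and
multiplying by $\tau$ gives
\[
|\omega|=h\cdot\tau-\tfrac12|\nabla\tau|^2+\tfrac12\,\partial_\tau^2\log|\omega|.
\]
For straight parallel lines this is the planar identity $\omega=h$. In general,
bending and splaying of the lines can only lower the density, and the last term
is nonpositive at a maximum of $|\omega|$ along a line.

Theorem~\ref{T1} is proved in Section~\ref{s:T1}. Sections~\ref{s:T2} and
\ref{s:T3} apply it to superconductors and condensates, and Section~\ref{s:T4}
treats the vortex lines.

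\section{Proof of Theorem~\ref{T1}}\label{s:T1}

It suffices to consider $p<\infty$ and then let $p\to\infty$ in \eqref{main}. We
use two classical facts about vector fields on a smooth bounded open set.

First, let $1<q<\infty$. If $X$, $\diver X$ and $\curl X$ belong to
$L^q(\Omega)$, and either $X\cdot n=0$ or $X\times n=0$ on $\partial\Omega$, then
$X\in W^{1,q}(\Omega)$ and
\begin{equation}\label{divcurl}
\|X\|_{W^{1,q}(\Omega)}\le C\big(\|X\|_q+\|\diver X\|_q+\|\curl X\|_q\big);
\end{equation}
see \cite{ABDG,AS}. Second, if $X,Y\in H^1(\Omega)$ and $X\times n=Y\times n=0$
on $\partial\Omega$, then
\begin{equation}\label{gaffney}
\int_\Omega\curl X\cdot\curl Y+\diver X\diver Y\dx
=\int_\Omega\nabla X:\nabla Y\dx+\int_{\partial\Omega}H\,X\cdot Y\dS.
\end{equation}
This is the polarized form of the identity in \cite[Section~2]{ABDG} and
\cite[Section~3.1.1]{Gr}.

\subsection{The regularized problem}

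For $\delta\in(0,1)$ and $z\in\R^3$ define
\[
G_\delta(z):=\frac{z}{\max\{|z|,\delta\}}+\delta z.
\]
This map is Lipschitz and strongly monotone, and it preserves directions. The
same is true of its inverse. It is the gradient of a convex function $F_\delta$
with $|z|-\delta\le F_\delta(z)\le|z|+\delta|z|^2$. Let $v_\delta$ be the
minimizer of
\[
J_\delta(v):=\frac12\int_\Omega\rho\,\big(|v-A|^2+F_\delta(\curl v)\big)\dx
\]
in $H(\curl):=\{v\in L^2(\Omega):\curl v\in L^2(\Omega)\}$. Put
$\omega_\delta:=\curl v_\delta$ and $X_\delta:=G_\delta(\omega_\delta)$. Then
\begin{equation}\label{EL}
\int_\Omega\rho\,X_\delta\cdot\curl\xi\dx=2\int_\Omega\rho\,(A-v_\delta)\cdot\xi\dx
\qquad\forall\,\xi\in H(\curl),
\end{equation}
or equivalently
\begin{equation}\label{ELs}
\curl X_\delta+\nabla\ell\times X_\delta=2(A-v_\delta)\quad\text{in }\Omega,
\qquad X_\delta\times n=0\quad\text{on }\partial\Omega.
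\end{equation}

\begin{lemma}\label{L1}
The fields $X_\delta$ and $\omega_\delta$ belong to $H^1(\Omega)$, and their
traces are parallel to $n$.
\end{lemma}

\begin{proof}
Let $f\in H^1_0(\Omega)$ solve $\Delta f=\diver X_\delta$, and put
$X^0:=X_\delta-\nabla f$. By \eqref{ELs} and \eqref{divcurl}, $X^0\in
H^1(\Omega)$. Since $\diver\omega_\delta=0$, the function $f$ solves the scalar
Dirichlet problem
\[
\diver a(x,\nabla f)=0,\qquad a(x,z):=G_\delta^{-1}(X^0(x)+z).
\]
The map $a$ is Lipschitz and strongly monotone in $z$, and
$|a(x,z)-a(y,z)|\le C|X^0(x)-X^0(y)|$. The method of difference quotients
therefore gives $f\in H^2(\Omega)$. Indeed, after flattening the boundary, the
tangential quotients show that $\partial_1f,\partial_2f\in H^1$. The equation then
shows that the normal component of the flux is in $H^1$. By strong monotonicity,
$\partial_3f$ can be recovered from this component, $\partial_1f$, $\partial_2f$
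and $X^0$ in a Lipschitz way.

Hence $X_\delta\in H^1(\Omega)$ and
$\omega_\delta=G_\delta^{-1}(X_\delta)\in H^1(\Omega)$. The claim about traces
follows from \eqref{ELs}, because $G_\delta^{-1}$ preserves directions.
\end{proof}

\subsection{Uniform bounds}

In this subsection we drop the index $\delta$ from $v_\delta$, $\omega_\delta$
and $X_\delta$, and write
\[
w:=|\omega|,\qquad\tau:=\frac{\omega}{\max\{w,\delta\}},\qquad g:=1+\delta w,
\qquad\partial_\tau:=\tau\cdot\nabla.
\]
Then $w,\tau\in H^1(\Omega)$ and $X=\tau+\delta\omega$. Almost everywhere on
$\{w>\delta\}$ we have $|\tau|=1$ and $X=g\tau$. Since $\diver\omega=0$, on this
set we also have
\begin{equation}\label{divtau}
\diver X=\diver\tau=-\frac{\partial_\tau w}{w}.
\end{equation}

Put $\delta':=2\delta\max\mathrm{e}^\phi$. Let $\theta\in C^1([0,\infty))$ be
nondecreasing, zero on $[0,\delta']$ and constant for large arguments. Our
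cut-off is
\[
\zeta:=\theta(\mathrm{e}^\phi w).
\]
Both $\zeta$ and $\nabla\zeta$ vanish a.e.\ on $\{w<2\delta\}$. Consequently,
every integral below is effectively taken over $\{w>\delta\}$.

\begin{lemma}\label{L2}
The following identity holds:
\begin{equation}\label{identity}
\begin{split}
&\int_\Omega\rho\,\Big\{\partial_\tau w\,\partial_\tau\zeta
+\delta\,\nabla w\cdot\nabla(w\zeta)
+gw\zeta\big(|\nabla\tau|^2-\Delta_\tau^\perp\ell\big)\Big\}\dx
+\int_{\partial\Omega}\rho\,Hgw\zeta\dS\\
&\qquad=2\int_\Omega\rho\,w\zeta\,(h\cdot\tau-w)\dx.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $Y:=\rho\zeta\omega=y\tau$, where $y:=\rho\zeta w$. Since $\theta'$ has
compact support, Lemma~\ref{L1} gives $Y\in H^1(\Omega)$ and $Y\times n=0$. We
multiply \eqref{ELs} by $\curl Y$, integrate by parts and use \eqref{gaffney}:
\begin{equation}\label{tested}
\begin{split}
2\int_\Omega(h-\omega)\cdot Y\dx
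&=\int_\Omega\nabla X:\nabla Y-\diver X\diver Y+\curl(\nabla\ell\times X)\cdot Y\dx\\
&\quad+\int_{\partial\Omega}H\,X\cdot Y\dS.
\end{split}
\end{equation}
On $\{w>\delta\}$ we have $\tau\cdot\partial_k\tau=0$ for each $k$, and therefore
\[
\nabla X:\nabla Y=gy|\nabla\tau|^2+\delta\rho\,\nabla w\cdot\nabla(w\zeta)
+\delta w\zeta\,\nabla w\cdot\nabla\rho.
\]
Next, $\diver Y=w\,\partial_\tau(\rho\zeta)$, so \eqref{divtau} yields
\[
-\diver X\diver Y=\rho\,\partial_\tau w\,\partial_\tau\zeta
+\zeta\,\partial_\tau w\,\partial_\tau\rho.
\]
Finally,
$\curl(\nabla\ell\times X)=\nabla\ell\diver X-X\Delta\ell+\nabla^2\ell\,X
-(\nabla\ell\cdot\nabla)X$, whence
\[
\curl(\nabla\ell\times X)\cdot Y=-\zeta\,\partial_\tau w\,\partial_\tau\rho
-gy\,\Delta_\tau^\perp\ell-\delta w\zeta\,\nabla w\cdot\nabla\rho.
\]
When these three expressions are added, the terms containing $\partial_\tau\rho$
and $\nabla\rho$ cancel. As $X\cdot Y=gy$, \eqref{tested} becomes
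\eqref{identity}.
\end{proof}

The term $\rho gw\zeta|\nabla\tau|^2$ comes from the weighted quantity of
\cite{BPSS}, and $\rho\,\partial_\tau w\,\partial_\tau\zeta$ is the commutator
created by the cut-off. For $\phi=0$ both are nonnegative. For general $\phi$,
the first absorbs the error produced by the second.

\begin{lemma}\label{L3}
Let $W:=\mathrm{e}^\phi w$ and $M:=\mathrm{e}^\phi(|h|+\frac12\Lambda)_+$. There
is a constant $C_0$, independent of $\delta$, such that
\begin{equation}\label{uniform}
(1-C_0\delta)\,\big\|W\mathbf 1_{\{W>\delta'\}}\big\|_{L^p(\mu)}\le\|M\|_{L^p(\mu)}
\qquad\text{whenever }C_0\delta<1.
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla\zeta=\theta'(W)\,\mathrm{e}^\phi(\nabla w+w\nabla\phi)$ with
$\theta'\ge0$. It follows that
\begin{equation}\label{sign}
\partial_\tau w\,\partial_\tau\zeta\ge-\partial_\tau\phi\;\omega\cdot\nabla\zeta,
\qquad
\nabla w\cdot\nabla(w\zeta)\ge\zeta|\nabla w|^2-w^2\,\nabla\phi\cdot\nabla\zeta.
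\end{equation}
We apply the divergence theorem to the $W^{1,1}$ fields
$\rho\zeta\,\partial_\tau\phi\;\omega$ and $\rho\zeta w^2\nabla\phi$. We use
$\diver\omega=0$, and that $\tau=\pm n$ at boundary points where $\zeta\neq0$.
This gives
\begin{align*}
-\int_\Omega\rho\,\partial_\tau\phi\;\omega\cdot\nabla\zeta\dx
&=\int_\Omega\rho w\zeta\big(\partial_\tau\ell\,\partial_\tau\phi
+\nabla^2\phi\,\tau\cdot\tau+\nabla\phi\cdot\partial_\tau\tau\big)\dx
-\int_{\partial\Omega}\rho w\zeta\,\partial_n\phi\dS,\\
-\int_\Omega\rho w^2\,\nabla\phi\cdot\nabla\zeta\dx
&=\int_\Omega\rho\zeta\big(2w\nabla w\cdot\nabla\phi
+w^2(\Delta\phi+\nabla\ell\cdot\nabla\phi)\big)\dx
-\int_{\partial\Omega}\rho w^2\zeta\,\partial_n\phi\dS.
\end{align*}
Insert \eqref{sign} and these two formulas into \eqref{identity}. The boundary
terms add up to
\[
\int_{\partial\Omega}\rho\,gw\zeta\,(H-\partial_n\phi)\dS,
\]
which is nonnegative by \eqref{adm}. In the interior we use
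\[
g|\nabla\tau|^2+\nabla\phi\cdot\partial_\tau\tau\ge-\tfrac14|\nabla\phi|^2,\qquad
|\nabla w|^2+2w\nabla w\cdot\nabla\phi\ge-w^2|\nabla\phi|^2.
\]
Every remaining term with a factor $\delta$ is bounded by $C\delta\rho\zeta w^2$,
where $C$ depends only on $\ell$ and $\phi$. By the definition \eqref{Lambda} of
$\Lambda$, we arrive at
\[
(2-C\delta)\int_\Omega\rho\zeta w^2\dx\le\int_\Omega\rho\zeta w\,(2|h|+\Lambda)\dx.
\]
With $C_0:=C/2$, this implies
\[
(1-C_0\delta)\int_\Omega\theta(W)W^2\dmu\le\int_\Omega\theta(W)\,W M\dmu.
\]
Now suppose in addition that $\theta(t)\le t^{p-2}$. Then
$(\theta(t)t)^{p/(p-1)}\le\theta(t)t^2$, and H\"older's inequality gives
\[
(1-C_0\delta)\Big(\int_\Omega\theta(W)W^2\dmu\Big)^{1/p}\le\|M\|_{L^p(\mu)}.
\]
Letting $\theta(t)$ increase to $t^{p-2}\mathbf 1_{\{t>\delta'\}}$ proves
\eqref{uniform}.
\end{proof}

\subsection{Limit $\delta\to0$}

Let $v$ be the minimizer of $J$. We first check that
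\begin{equation}\label{dense}
J(v)=\inf\{J(\xi):\xi\in C^\infty(\overline\Omega;\R^3)\}.
\end{equation}
Extend $\rho$ smoothly beyond $\overline\Omega$. Let $\Psi_t$ be the flow of a
smooth compactly supported field that equals $-n$ on $\partial\Omega$. For small
$t>0$, the pull-back $v^t:=(\nabla\Psi_t)^{\rm T}\,v\circ\Psi_t$ is defined on
the neighbourhood $\Psi_t^{-1}(\Omega)$ of $\overline\Omega$, and $v^t\to v$ in
$L^2(\Omega)$ as $t\to0$. Exterior differentiation commutes with pull-back, so
\[
\int_{\Psi_t^{-1}(\Omega)}\rho\,\mathrm{d}|\curl v^t|
\le(1+Ct)\int_\Omega\rho\,\mathrm{d}|\curl v|.
\]
Mollifying $v^t$ gives \eqref{dense}.

For smooth $\xi$ we have
$J(v_\delta)\le J_\delta(v_\delta)+C\delta\le J_\delta(\xi)+C\delta$, and the
right-hand side tends to $J(\xi)$. Hence $J(v_\delta)\to J(v)$. By uniform
convexity,
\begin{equation}\label{convex}
J(v)+\frac12\int_\Omega\rho\,|\tilde v-v|^2\dx\le J(\tilde v)
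\qquad\text{for every }\tilde v.
\end{equation}
Thus $v_\delta\to v$ strongly in $L^2(\Omega)$. By Lemma~\ref{L3},
$\omega_\delta$ is bounded in $L^p(\Omega)$ for small $\delta$. It therefore
converges weakly in $L^p(\Omega)$ to $\omega=\curl v$. Since $\delta'\to0$,
\eqref{main} follows from \eqref{uniform} by weak lower semicontinuity.

\subsection{Identification of the direction field}

We have $|X_\delta|\le1+\delta|\omega_\delta|$. Along a subsequence, therefore,
$X_\delta\rightharpoonup\tau$ in $L^2(\Omega)$ with $|\tau|\le1$. Passing to the
limit in \eqref{EL} gives \eqref{weak}, in fact for all $\xi\in H(\curl)$. We
take $\xi=v_\delta$ in \eqref{EL} and $\xi=v$ in the limit equation. Using
$X_\delta\cdot\omega_\delta\ge|\omega_\delta|-\delta$, we find
\[
\int_\Omega\rho|\omega|\dx
\le\lim_{\delta\to0}2\int_\Omega\rho\,(A-v_\delta)\cdot v_\delta\dx
=\int_\Omega\rho\,\tau\cdot\omega\dx.
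\]
As $|\tau|\le1$, this forces $\tau\cdot\omega=|\omega|$ a.e. The proof of
Theorem~\ref{T1} is complete.

\section{Superconductors -- Proof of Theorem~\ref{T2}}\label{s:T2}

\subsection{Choice of the weight}\label{s:weight}

Fix $d\in C^\infty(\overline\Omega)$ with the properties listed for $\rho$ in
\eqref{A2}. There are $\kappa_0\in(0,1]$ and $c_0>0$ such that
$|\nabla d|\ge c_0$ on $\{d\le\kappa_0\}$. For $0\le\eta\le\kappa_0$, the sets
$\Omega_\eta:=\{d>\eta\}$ have smooth boundaries with uniformly bounded
curvature. Fix $K\ge1$ such that $H\ge-Kc_0$ on all these boundaries.

Let $\beta:[0,\infty)\to[0,2]$ be smooth and nondecreasing, with $\beta(t)=t$ on
$[0,1]$ and $\beta$ constant on $[2,\infty)$. For $0<\kappa\le\kappa_0$ put
\[
\phi_\kappa:=K\kappa\,\beta(d/\kappa).
\]
This function is constant on $\{d\ge2\kappa\}$ and satisfies
\begin{equation}\label{phik}
0\le\phi_\kappa\le2K\kappa,\qquad
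|\nabla\phi_\kappa|^2+|\nabla^2\phi_\kappa|\le\frac C\kappa,\qquad
\partial_n\phi_\kappa\le H\ \text{ on }\partial\Omega_\eta\ \text{ for }\eta\le\kappa.
\end{equation}
For $\rho\equiv1$ and $\phi=\phi_\kappa$ we thus have $\Lambda\le C/\kappa$. If
$h$ is bounded, \eqref{main} gives
\[
\|\omega\|_\infty\le\mathrm{e}^{2K\kappa}\big(\|h\|_\infty+C/\kappa\big).
\]
The choice $\kappa=\kappa_0(1+\|h\|_\infty)^{-1/2}$ leads to
\begin{equation}\label{sqrt}
\|\omega\|_\infty\le\|h\|_\infty+C\sqrt{1+\|h\|_\infty}.
\end{equation}

\subsection{Bounds on the magnetic field}

Let $(v,A)$ minimize $\mathcal F$, and put $B:=h-\hex\in L^2(\R^3)$. Comparison
with $(\Aex,\Aex)$ gives
\begin{equation}\label{energy}
\|j\|_2^2\le\lambda|\Omega|.
\end{equation}
Varying $A$, we obtain
\begin{equation}\label{ampere}
\curl B=j\mathbf 1_\Omega,\qquad\diver B=0\qquad\text{in }\R^3.
\end{equation}
In particular $\diver j=0$ in $\Omega$ and $j\cdot n=0$ on $\partial\Omega$.

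With $A$ frozen, $v$ minimizes $J$ for $\rho\equiv1$, so Theorem~\ref{T1} applies
with $p=2$. By \eqref{weak} and \eqref{ampere}, $2B+\tau\mathbf 1_\Omega$ is
curl-free in $\R^3$. Hence
\begin{equation}\label{leray}
B=-\tfrac12\,\mathbb P(\tau\mathbf 1_\Omega),
\end{equation}
where $\mathbb P$ is the Leray projection. Since $\mathbb P$ is bounded on
$L^6(\R^3)$, we get $\|B\|_{L^6(\R^3)}\le C$.

It follows that $\|h\|_2\le C(1+\lambda)$. Then \eqref{main} with $p=2$ and
$\phi=\phi_{\kappa_0}$ gives $\|\omega\|_2\le C(1+\lambda)$. As
$\curl j=\omega-h$, we infer from \eqref{divcurl}, \eqref{energy} and Sobolev's
inequality that $\|j\|_6\le C(1+\lambda)$. The Calder\'on--Zygmund estimate for
\eqref{ampere} now yields $\|\nabla B\|_{L^6(\R^3)}\le C(1+\lambda)$. So $B$ is
continuous on $\R^3$, and by the Gagliardo--Nirenberg inequality
\begin{equation}\label{Bbound}
\|B\|_{L^\infty(\R^3)}\le C\|B\|_{L^6(\R^3)}^{1/2}\|\nabla B\|_{L^6(\R^3)}^{1/2}
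\le C\sqrt{1+\lambda}.
\end{equation}

\subsection{Bounds on the vorticity}

Part (i) follows from \eqref{sqrt} and \eqref{Bbound}. Thus $\curl j$ is bounded.
Applying \eqref{divcurl}, first with $q=6$ and then with arbitrary $q<\infty$,
gives $j\in W^{1,q}(\Omega)$. Part (ii) is \eqref{main} with $\phi=0$.

For (iii), take $\kappa$ so small that $\phi_\kappa$ is constant on $B_r$, and
subtract this constant to obtain a function $\tilde\phi$. Let
$\chi\in C_c^\infty(B_r;[0,1])$ equal $1$ on $B_{r/2}$, with
$|\nabla\chi|^2+|\nabla^2\chi|\le Cr^{-2}$. For $s\in(0,1)$ we apply \eqref{main}
with $p=\infty$ and
\[
\phi:=\tilde\phi+2\log(\chi+s).
\]
Outside $B_r$, the function $\Lambda$ is independent of $s$ and
$\mathrm{e}^\phi=O(s^2)$. In $B_r$ we have $\mathrm{e}^\phi\le(1+s)^2$ and
$\mathrm{e}^\phi\Lambda\le3|\nabla\chi|^2+4|\nabla^2\chi|$. Letting $s\to0$ gives
(iii).

For (iv), note that $\omega-\lambda e=\curl j+B$. By \eqref{energy} and
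\eqref{Bbound},
\begin{equation}\label{weakconv}
\Big|\int_\Omega(\omega-\lambda e)\cdot\xi\dx\Big|\le C(\xi)\sqrt{1+\lambda}
\qquad\forall\,\xi\in C_c^\infty(\Omega;\R^3).
\end{equation}
Taking $\xi=\chi e$, with a fixed $\chi\ge0$ of integral one, gives the lower
bound. By \eqref{weakconv} and (i), $\omega/\lambda$ converges weakly$^*$ to $e$
in $L^\infty(\Omega)$, and $\|\omega/\lambda\|_\infty\le1+o(1)$. Therefore
\begin{equation}\label{strong}
\int_\Omega\Big|\frac\omega\lambda-e\Big|^2\dx
\le\int_\Omega2-2\,e\cdot\frac\omega\lambda\dx+o(1)\to0.
\end{equation}
Convergence in $L^q(\Omega)$ follows by interpolation.

\section{Condensates -- Proof of Theorem~\ref{T3}}\label{s:T3}

We use the construction of Section~\ref{s:weight} with $d:=\rho$. Let $J^\eta$ be
the functional \eqref{J} on $\Omega_\eta=\{\rho>\eta\}$, and let $v^\eta$ be its
minimizer. For $0<\eta\le\kappa_0$, condition \eqref{A1} holds on $\Omega_\eta$.
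Theorem~\ref{T1} therefore applies there. It provides a bounded field
$\omega^\eta=\curl v^\eta$ and a direction field $\tau^\eta$.

\subsection{Bounds independent of $\eta$}

Let $C_1$ be the maximum of $|\Delta_e^\perp\rho|$ over $\overline\Omega$ and all
unit vectors $e$. We enlarge $K$ so that $Kc_0^2\ge C_1$, and then decrease
$\kappa_0$ so that $K\kappa_0\le1$. For $\phi=\phi_\kappa$ we compute
\[
\Delta_e^\perp\ell-(e\cdot\nabla\ell)(e\cdot\nabla\phi)
=\frac{\Delta_e^\perp\rho}{\rho}
-\frac{|\nabla\rho|^2-(e\cdot\nabla\rho)^2}{\rho^2}
-K\beta'(\rho/\kappa)\,\frac{(e\cdot\nabla\rho)^2}{\rho}.
\]
Where $\rho\le\kappa$, we have $\beta'=1$ and $1/\rho\ge K$. There the right-hand
side is at most $(C_1-K|\nabla\rho|^2)/\rho\le0$. Where $\rho>\kappa$, it is at
most $C_1/\kappa$. Together with \eqref{phik}, this shows that
$\Lambda\le C/\kappa$ throughout $\Omega$. Choosing $\kappa$ as in \eqref{sqrt},
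we obtain
\begin{equation}\label{TF1}
\|\omega^\eta\|_{L^\infty(\Omega_\eta)}\le\|h\|_\infty+C\sqrt{1+\|h\|_\infty}
\qquad\text{for }0<\eta\le\kappa,
\end{equation}
with $C$ independent of $\eta$ and $h$.

Under the assumption of (ii), the boundary of $\Omega_\eta$ has
$H=-\Delta_n^\perp\ell/|\nabla\ell|\ge0$. We may then take $\phi=0$, for which
$\Lambda\le-2c$. This gives
\begin{equation}\label{TF2}
\|\omega^\eta\|_{L^\infty(\Omega_\eta)}\le(\|h\|_\infty-c)_+.
\end{equation}

\subsection{Limit $\eta\to0$}

We extend $v^\eta$ and $\tau^\eta$ by zero. By \eqref{convex} on $\Omega_\eta$,
\[
J^\eta(v^\eta)+\frac12\int_{\Omega_\eta}\rho\,|v-v^\eta|^2\dx\le J^\eta(v)\le J(v).
\]
Let $\bar v$ be the weak limit in $L^2(\Omega,\rho\dx)$ of a subsequence of
$v^\eta$. Lower semicontinuity on each fixed $\Omega_{\eta_0}$ shows that, along
this subsequence,
\[
J(v)\le J(\bar v)\le\liminf J^\eta(v^\eta).
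\]
Hence $v^\eta\to v$ strongly in $L^2(\Omega,\rho\dx)$. Parts (i) and (ii) now
follow from \eqref{TF1} and \eqref{TF2}.

Let $\tau$ be a weak$^*$ limit of $\tau^\eta$. Then $|\tau|\le1$, and
\eqref{weak} passes to the limit. For $0\le\chi\in C_c^\infty(\Omega)$ and small
$\eta$, we test the equation on $\Omega_\eta$ with $\chi v^\eta$:
\[
\int_\Omega\rho\chi|\omega^\eta|\dx
=\int_\Omega2\rho\chi\,(A-v^\eta)\cdot v^\eta
-\rho\,\tau^\eta\cdot(\nabla\chi\times v^\eta)\dx.
\]
The right-hand side converges to the same expression with $(v,\tau)$. By
\eqref{weak}, tested with $\chi v$, that expression equals
$\int_\Omega\rho\chi\,\tau\cdot\omega\dx$. Lower semicontinuity gives
$\tau\cdot\omega=|\omega|$ a.e.

\subsection{Fast rotation}

Let $h=\lambda e$. From $J(v)\le J(A)$ we get
$\int_\Omega\rho|j|^2\dx\le\lambda\int_\Omega\rho\dx$. So \eqref{weakconv} holds
again. By (i) and \eqref{strong}, $\omega/\lambda\to e$ in $L^q(\Omega)$ for all
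$q<\infty$.

Since $\tau\cdot\omega/\lambda=|\omega|/\lambda$ and $|\tau|\le1$, it follows
that $\tau\cdot e\to1$ in $L^1(\Omega)$, and hence $\tau\to e$ in $L^2(\Omega)$.
Finally, by \eqref{balance},
\[
\omega-\lambda e=-\tfrac12\curl\big(\curl\tau+\nabla\ell\times\tau\big)
\to-\tfrac12\curl(\nabla\ell\times e)\qquad\text{in }\mathcal D'(\Omega).
\]
This is \eqref{SR}.

\section{Vortex lines -- Proof of Theorem~\ref{T4}}\label{s:T4}

We combine the regularity just obtained with two classical ideas. One is the
decomposition of divergence-free fields into curves \cite{Sm}. The other is the
non-crossing of action-minimizing curves \cite{Ma}. We prove what is needed
directly.

\subsection{Calibrated curves}

We know that $\curl j=\omega-h$ is bounded, and \eqref{balance} gives
$\diver j=-\nabla\ell\cdot j$. Interior div-curl estimates place $j$ successively
in $H^1_{\rm loc}$, $W^{1,6}_{\rm loc}$ and $L^\infty_{\rm loc}$. Then both the
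divergence and the curl of $j$ are locally bounded, so $j$ is locally
log-Lipschitz in $\Omega$. By Osgood's criterion, the initial value problem for
\eqref{ode} has at most one solution.

Write
\[
\rho\tau\mathbf 1_\Omega=b+\nabla\psi\quad\text{in }\R^3,\qquad
b:=\mathbb P(\rho\tau\mathbf 1_\Omega).
\]
By \eqref{weak}, $\curl b=-2\rho j\mathbf 1_\Omega$, while $\diver b=0$. Schauder
estimates give $b\in C^1(\Omega)$, so $\psi$ is locally Lipschitz in $\Omega$.
Mollifying the inequality $|b+\nabla\psi|\le\rho$, we see that every Lipschitz
curve $\gamma:[s_1,s_2]\to\Omega$ satisfies
\begin{equation}\label{calib}
\psi(\gamma(s_2))-\psi(\gamma(s_1))
\le\int_{s_1}^{s_2}\rho(\gamma)|\gamma'|-b(\gamma)\cdot\gamma'\ds.
\end{equation}
For a curve with $|\gamma'|\le1$ we define the defect
\[
D(\gamma):=\int_{s_1}^{s_2}\rho(\gamma)-b(\gamma)\cdot\gamma'\ds
-\psi(\gamma(s_2))+\psi(\gamma(s_1)).
\]
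It is nonnegative, additive under concatenation, and continuous under uniform
convergence. We call a curve \emph{calibrated} if its defect vanishes on every
compact subinterval.

A calibrated curve has unit speed. It also minimizes the right-hand side of
\eqref{calib} among curves with the same end points. The Euler--Lagrange equation
is
\[
(\rho(\gamma)\gamma')'=\nabla\rho(\gamma)-\gamma'\times\curl b(\gamma),
\]
which is \eqref{ode}. Its right-hand side is locally bounded, so $\gamma$ is
locally $C^{1,1}$. The equation then shows that $\gamma$ is locally
$C^{2,\alpha}$ for every $\alpha<1$.

\subsection{Existence}

Let $x_0\in S$ and $B_{4r}(x_0)\Subset\Omega$. We construct a calibrated curve
$\gamma:[-r,r]\to S$ with $\gamma(0)=x_0$.

Denote mollification at a scale $\sigma<r$ by a subscript $\sigma$. On
$B_{3r}(x_0)$ put
\[
m:=|\omega|_\sigma+\sigma,\qquad V:=\omega_\sigma/m.
\]
The field $V$ is smooth, $|V|\le1$ and $\diver(mV)=0$. Its flow $\Phi_s$
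therefore preserves the measure $m\dx$. Fix a ball $U=B_\kappa(x_0)$ with
$\kappa<r$. For $x\in U$ let $\gamma_x(s):=\Phi_s(x)$, $|s|\le r$; this curve
stays in $B_{2r}(x_0)$.

By Fubini's theorem, for a.e.\ $x$ and a.e.\ $s$ the function $\psi$ is
differentiable at $\gamma_x(s)$, with $b+\nabla\psi=\rho\tau$ there. Hence
$D(\gamma_x)=\int_{-r}^r[\rho(1-\tau\cdot V)](\gamma_x(s))\ds$ for a.e.\ $x$, and
\[
\int_UD(\gamma_x)\,m\dx\le2r\int_{B_{2r}(x_0)}\rho\,(m-\tau\cdot\omega_\sigma)\dx.
\]
As $\sigma\to0$, the right-hand side tends to zero by \eqref{law}, whereas
$\int_Um\dx\to\int_U|\omega|\dx>0$. So there are trajectories starting in $U$
whose defects tend to zero.

For small $\sigma$ these trajectories are not constant. They therefore lie in
$\{V\neq0\}$, which is within distance $\sigma$ of $S$. By the Arzel\`a--Ascoli
theorem, a subsequence converges to a calibrated curve in $S$ with
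$\gamma(0)\in\overline U$. Letting $\kappa\to0$ and using compactness once more
gives the required curve.

\subsection{Uniqueness and end points}

Suppose that two calibrated curves pass through the same point at the interior
parameter value $0$. Following the first for $s\le0$ and the second for $s\ge0$
gives a calibrated curve, which must be $C^1$. The two tangents at $0$ thus
agree, and the curves coincide by uniqueness for \eqref{ode}.

Consequently, each point of $S$ lies on a maximal calibrated curve in $S$, which
is unique up to a shift of the parameter. If its parameter interval has a finite
end, the curve has a limit there. This limit belongs to $\partial\Omega$, since
otherwise it would lie in $S$ and the curve could be continued.

Calibrated curves are locally bounded in $C^2$, and their limits are calibrated.
By uniqueness, the tangent is continuous on $S$. At a.e.\ point of $S$ the
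function $\psi$ is differentiable and $b+\nabla\psi=\rho\tau$. Differentiating
the identity $D=0$ at such a point gives $\tau\cdot\gamma'=1$, that is,
$\gamma'=\tau$.

It remains to treat the contact angle in the setting of Theorem~\ref{T2}. There
$j$ is bounded, so $\gamma'$ is Lipschitz up to an end point
$x_0=\gamma(0)\in\partial\Omega$. We may assume that $\gamma$ is defined for
$s<0$, the other case being symmetric. By \eqref{leray}, $b=-2B$ is continuous on
$\R^3$. Put $\tilde\psi(x):=\psi(x)+b(x_0)\cdot x$. On balls shrinking to $x_0$
we then have
\[
|\nabla\tilde\psi|\le1+o(1)\quad\text{in }\Omega,\qquad
|\nabla\tilde\psi|=o(1)\quad\text{outside }\Omega.
\]
For small $s>0$, let $x_s\in\partial\Omega$ be nearest to $\gamma(-s)$. The
points $x_s$ and $x_0$ can be joined outside $\Omega$ by a path of length $O(s)$,
so $\tilde\psi(x_0)-\tilde\psi(x_s)=o(s)$. Since $\gamma$ is calibrated,
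\[
s+o(s)=\tilde\psi(x_0)-\tilde\psi(\gamma(-s))
\le\dist(\gamma(-s),\partial\Omega)+o(s).
\]
Hence $\gamma'(0)=n(x_0)$, which completes the proof.

\end{document}
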